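# The Complexity of Bayesian Network Learning: A Dichotomy for the Superstructure

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which parameters of the superstructure make Bayesian Network Structure Learning (BNSL) fixed-parameter tractable. Ganian and Korchemna solved the problem with parameter dependence $2^{O(k^3)}$, where $k$ is the local feedback edge number, and later extended tractability to slim tree-cut width. We prove tractability for a strictly more general family of parameters, the *mixed widths*, whose separators consist of a constant number of vertices and a parameter-bounded number of edges. For the local feedback edge number our algorithm has dependence $2^{O(k\log k)}$, which we show to be optimal under the Exponential Time Hypothesis.

We then prove a converse. For every graph parameter that is monotone under minors or under immersions, BNSL is fixed-parameter tractable if the parameter bounds some mixed width, and W[1]-hard otherwise. The algorithm and the dichotomy both carry over to Polytree Learning.

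## 1 Introduction

A Bayesian network describes a joint distribution through a directed acyclic graph on the variables. In score-based learning, each variable has a score for every possible set of parents, and one seeks an acyclic digraph of maximum total score. This problem, Bayesian Network Structure Learning (BNSL), is NP-hard [4]. A well-established way to cope with this is to restrict the *superstructure*, the graph of all potential parent–child pairs.

Ordyniak and Szeider [13] showed that BNSL is in XP but W[1]-hard when parameterized by the treewidth of the superstructure, and fixed-parameter tractable (FPT) when parameterized by treewidth plus maximum degree. Ganian and Korchemna [7] turned to parameters based on edge cuts. Their main tractability theorem solves an instance $\mathcal I$ of *local feedback edge number* $k$ in time $2^{O(k^3)}|\mathcal I|^3$, once a suitable spanning tree has been found. They also proved W[1]-hardness for tree-cut width. Their parameter was studied further under the name edge-cut width [2], and tractability was then lifted to slim tree-cut width [8]. To our knowledge, the latter is the most general superstructure parameter known to make BNSL fixed-parameter tractable.

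These results treat one parameter at a time. They leave open where the boundary of tractability lies, and what the right running time is.

**Contribution.** Our first contribution is an algorithm for a wider family of parameters. The *mixed width* $\mathrm{mw}_c(G)$ is the least $d$ such that $G$ can be decomposed along separators made of $c$ vertices and $d$ edges. For every fixed $c$, BNSL is FPT parameterized by $\mathrm{mw}_c$ (Theorem 4). Already $c=1$ strictly generalizes slim tree-cut width. For the local feedback edge number, the running time drops to $2^{O(k\log k)}|\mathcal I|^2$ (Corollary 5). This dependence on $k$ is optimal under the Exponential Time Hypothesis (ETH), as we show in Theorem 7.

Our second and main contribution is that the mixed widths account for all tractable monotone parameterizations. If a graph parameter is monotone under minors or under immersions and bounds no $\mathrm{mw}_c$, then BNSL is W[1]-hard for it (Theorem 8). This classifies, for example, treewidth, pathwidth, treedepth, the vertex cover number, the feedback edge number and both versions of tree-cut width by one criterion. The proof exhibits three sources of hardness. Two are to be expected: planar subcubic graphs, and grids whose edges are replaced by many parallel paths. The third consists of grids whose edges are replaced by finite Farey graphs.

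Finally, we transfer the algorithm and the dichotomy to Polytree Learning (Theorem 15).

| Parameter | Previously | This paper |
|---|---|---|
| local feedback edge number $k$ | dependence $2^{O(k^3)}$ [7] | $2^{O(k\log k)}$, optimal under ETH |
| most general FPT case | slim tree-cut width [8] | $\mathrm{mw}_c$ for every fixed $c$ |
| minor- or immersion-monotone | individual cases [7, 8, 13] | dichotomy |

Several ingredients come from earlier work. Allowing only $c$ expensive objects per bag is the idea behind the threshold treewidth of Ganian, Schidler, Sorge and Szeider [9], and mixed width applies it to the incidence graph. The closest edge-cut parameter is the $\alpha$-edge-crossing width, which Chang, Kwon and Lee [3] used for coloring problems. We compute decompositions by the scheme of Robertson and Seymour [15], and we store linear orders in our records as Bonamy et al. [1] do. Lemma 9 is a finite, rooted analogue of Kurkofka's theorem on infinitely edge-connected graphs [12].

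## 2 Preliminaries

Undirected graphs are finite and simple. A *model* of $H$ in $G$ assigns disjoint connected *branch sets* of $G$ to the vertices of $H$, so that adjacent vertices receive adjacent sets. If a model exists, $H$ is a *minor* of $G$. We call $H$ an *immersion* of $G$ if its vertices can be mapped injectively to vertices of $G$, and its edges to pairwise edge-disjoint paths between the corresponding images. This is the weak version of immersion.

A graph parameter $p$ is *monotone* under minors (immersions) if $p(H)\le p(G)$ whenever $H$ is a minor (an immersion) of $G$. In both cases $p$ is monotone under subgraphs. We say that $p$ *bounds* $p'$ if there is a function $g$ with $p'(G)\le g(p(G))$ for all $G$.

**Problem Definitions.** We use the formulation of [7].

> **Bayesian Network Structure Learning (BNSL)**
>
> *Input:* A set $V$, functions $f_v:2^{V\setminus\{v\}}\to\mathbb N_0$ for $v\in V$, and an integer $\ell$.
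>
> *Question:* Is there an acyclic digraph $D$ on $V$ with $\sum_{v\in V}f_v(P_D(v))\ge\ell$?

Here $P_D(v)$ is the set of parents (in-neighbors) of $v$. In Polytree Learning (PL), the *skeleton* of $D$, that is, its underlying undirected graph, must also be a forest.

Throughout, scores are given in the *non-zero representation*: the input lists the sets in $\Gamma(v)=\{P: f_v(P)\neq0\}$ with their scores. We write $|\mathcal I|$ for the input size and count an arithmetic operation on scores as one step. Our reductions only create polynomially bounded numbers.

The *superstructure* $G=(V,E)$ has an edge $uv$ whenever $u$ lies in a set of $\Gamma(v)$ or vice versa. Replacing a parent set of score zero by $\emptyset$ does no harm. We therefore only consider digraphs with $P_D(v)\in\Gamma(v)\cup\{\emptyset\}$ for all $v$.

**Parameterized Complexity.** See [5, 6] for FPT, W[1]-hardness and ETH. Our dichotomy covers arbitrary monotone parameters, so in its statement we do not require functions of the parameter to be computable. That is, it uses the uniform rather than the strongly uniform notions of [6].

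**Treewidth.** We use tree-decompositions $(T,\chi)$ and nice tree-decompositions as in [5]. In a nice one, the root and the leaves have empty bags. The *adhesion* is the largest size of the intersection of two adjacent bags. The Grid Theorem [14] states that for every planar graph $H$ there is a $g$ such that all graphs of treewidth at least $g$ have $H$ as a minor.

**Graph Parameters Based on Mixed Cuts.** Let $T$ be a maximal spanning forest of $G$. For a vertex $v$, count the edges outside $T$ whose ends are joined in $T$ by a path containing $v$. The maximum of this count over all $v$ is $\mathrm{lfen}(G,T)$. The *local feedback edge number* $\mathrm{lfen}(G)$ is the minimum over all $T$ [7].

The *elements* of $G$ are its vertices and edges. The *incidence graph* $\hat G$ has the elements as its nodes and joins each edge to its two ends. A *$(c,d)$-set* is a set of at most $c$ vertices and at most $d$ edges of $G$. A *$(c,d)$-decomposition* of $G$ is a tree-decomposition of $\hat G$ whose bags are $(c,d)$-sets. For $c\ge1$ we define the *mixed width*
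$$\mathrm{mw}_c(G)=\min\{d\ge1 : G\text{ has a }(c,d)\text{-decomposition}\}.$$

In a graph with non-negative node weights, a subgraph is *light* if it has at most half of the total weight. We call $G$ *$(c,d)$-separable* if for every weighting of its elements there is a $(c,d)$-set $Z$ such that all components of $\hat G-Z$ are light.

**Observation 1.** *Let $(T,\chi)$ be a tree-decomposition of a graph $G$.*

1. *For every weighting of the vertices, there is a bag $X$ such that all components of $G-X$ are light.*
2. *For every weighting of the elements, there is a bag $X$ such that all components of $\hat G-X-E(G[X])$ are light.*

*Proof.* Move the weight of each vertex to a node of $T$ whose bag contains it, and the weight of each edge to a node whose bag contains both ends. Choose a node $\tau$ such that all components of $T-\tau$ are light, and let $X=\chi(\tau)$. For each component $K$ of $G-X$, the nodes whose bags meet $K$ lie in one component of $T-\tau$. So $K$ together with its incident edges is light. These sets are exactly the components of $\hat G-X-E(G[X])$. ∎

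Applying the first part to $\hat G$ shows that $G$ is $(c,d)$-separable whenever $\mathrm{mw}_c(G)\le d$. We next compare mixed width with earlier parameters, and then show how to approximate it.

**Proposition 2.**

1. *$\mathrm{mw}_1(G)\le\mathrm{lfen}(G)+1$.*
2. *If $G$ has $\alpha$-edge-crossing width $k$, then $\mathrm{mw}_\alpha(G)\le\alpha^2+2k$.*
3. *Slim tree-cut width bounds $\mathrm{mw}_1$, but not conversely.*
4. *If $\mathrm{tw}(G)<c$, then $\mathrm{mw}_c(G)=1$.*

*Proof.* Suppose that $V$ is partitioned into possibly empty sets $X_\tau$ indexed by the nodes of a tree $T$. Route each edge of $G$ along the path of $T$ between the nodes holding its ends. Let $C_\tau$ be the set of edges whose route has $\tau$ as an inner node, and $C_e$ the set of edges whose route uses $e\in E(T)$.

Give $\tau$ the bag $X_\tau\cup C_\tau$. Subdivide each edge $e$ of $T$ twice, and give the new node next to an end $\tau$ the bag $X_\tau\cup C_e$. For each edge $uv$ inside $X_\tau$, attach a leaf with bag $\{u,v,uv\}$ to $\tau$. This is a tree-decomposition of $\hat G$.

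For (1), take a spanning forest with $\mathrm{lfen}(G,T)=k$, join its components into a tree, and use singletons as the sets $X_\tau$. Then $|C_\tau|\le k$ and $|C_e|\le k+1$. For (2), the definition of $\alpha$-edge-crossing width [3] provides a partition with $|X_\tau|\le\alpha$ and $|C_\tau|\le k$. Hence $|C_e|\le\alpha^2+2k$.

For (3), graphs of bounded slim tree-cut width have supergraphs of bounded $\mathrm{lfen}$ [8], and $\mathrm{mw}_1$ is monotone under subgraphs. On the other hand, the graphs formed by triangles sharing one vertex $z$ have unbounded slim tree-cut width [8]. They satisfy $\mathrm{mw}_1\le2$: to a bag $\{z\}$, attach for each triangle $zxy$ the path of bags $\{z,zx,zy\}$, $\{x,zx,zy\}$, $\{x,xy,zy\}$, $\{y,xy,zy\}$.

For (4), add a leaf bag $\{u,v,uv\}$ for each edge $uv$ to an optimal tree-decomposition of $G$. ∎

**Theorem 3.** *Given $G$ and $c,d\ge1$, one can in time $2^{O(c+d)}|V|^{O(1)}$ either compute an $(11c,11d)$-decomposition of $G$ with $O(|V|+|E|)$ nodes, or correctly report that $G$ is not $(c,d)$-separable.*

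*Proof.* Let each vertex cost $d$ and each edge cost $c$. A $(c,d)$-set costs at most $2cd$, and a set of cost at most $acd$ is an $(ac,ad)$-set.

We describe a recursive procedure. It receives a connected set $U$ in $\hat G$ whose neighborhood $N(U)$ costs at most $8cd$. It returns a tree-decomposition of $\hat G[U\cup N(U)]$ whose root bag contains $N(U)$. We call it on each component of $\hat G$ and join the results.

Pick $x\in U$ and let $W=N(U)\cup\{x\}$, which costs at most $9cd$. We look for a set $Z$ of cost at most $2cd$ and a partition of $W\setminus Z$ into $W_1,W_2$, each of cost at most $6cd$, such that no component of $\hat G-Z$ meets both $W_1$ and $W_2$.

These exist if $G$ is $(c,d)$-separable. Indeed, weight the elements of $W$ by their costs and all others by zero, and take a $(c,d)$-set $Z$ that leaves components of weight at most $4.5cd$. If some component weighs at least $3cd$, let it alone define $W_1$. Otherwise collect components until their weight reaches $3cd$ or none remain. To find such sets, try all $3^{|W|}\le3^{9(c+d)}$ choices of $(W\cap Z,W_1,W_2)$, and compute a minimum-cost node cut for each. If this fails, report that $G$ is not $(c,d)$-separable.

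Use $W\cup(Z\cap U)$ as the root bag. It costs at most $11cd$. Recurse on each component $U'$ of $\hat G[U]-Z-x$ and attach the result to the root. The set $N(U')$ lies in the root bag. It also lies in $Z\cup W_1$ or in $Z\cup W_2$, so it costs at most $8cd$. Distinct calls pick distinct elements $x$, so there are at most $|V|+|E|$ calls. ∎

## 3 Solving BNSL with Parameters Based on Mixed Cuts

### 3.1 Fixed-Parameter Tractability of BNSL using Mixed Width

This subsection proves the following.

**Theorem 4.** *For every $c\ge1$, BNSL can be solved in time $2^{O((c+d)\log(c+d))}|\mathcal I|^{11c+O(1)}$, where $d=\mathrm{mw}_c(G)$. No decomposition needs to be supplied.*

**Corollary 5.** *BNSL can be solved in time $2^{O(k\log k)}|\mathcal I|^{O(1)}$, where $k=\mathrm{lfen}(G)$. If a forest $T$ with $\mathrm{lfen}(G,T)=k$ is supplied, time $2^{O(k\log k)}|\mathcal I|^2$ suffices.*

Both follow from one dynamic program. The reason it works is that a vertex may have $|\mathcal I|$ states, while an edge has only three.

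**Lemma 6.** *Given a $(c,d)$-decomposition of $G$ with $O(|\mathcal I|)$ nodes, BNSL can be solved in time $2^{O((c+d)\log(c+d))}|\mathcal I|^{c+1}$.*

*Proof.* Make the decomposition nice. The standard construction uses only subsets of the old bags and yields $O((c+d)|\mathcal I|)$ nodes. Also tabulate, in time $O(|\mathcal I|^2)$, which vertices belong to which listed parent sets.

A *labeling* $\lambda$ of a set $Y$ of elements gives each vertex $v\in Y$ a set $\lambda(v)\in\Gamma(v)\cup\{\emptyset\}$. It gives each edge $uv\in Y$ one of the symbols $u\to v$, $v\to u$, $\bot$. It is *consistent* if, whenever $v$ and $uv$ both lie in $Y$,
$$u\in\lambda(v)\iff\lambda(uv)=(u\to v).$$
Let $D_\lambda$ be the digraph on $Y$ in which each edge $e$ labeled $u\to v$ contributes the arc $(u,e)$ if $u\in Y$, and the arc $(e,v)$ if $v\in Y$.

Consistent labelings of $V\cup E$ correspond to the candidate digraphs $D$ without directed 2-cycles. Apart from isolated nodes, $D_\lambda$ is a subdivision of $D$. So $D$ is acyclic if and only if $D_\lambda$ has a topological order.

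For a node $\tau$, let $Y_\tau$ be the union of the bags in its subtree. A *partial solution* at $\tau$ is a consistent labeling $\lambda$ of $Y_\tau$ with a topological order of $D_\lambda$. Its *value* is the sum of $f_v(\lambda(v))$ over the vertices in $Y_\tau\setminus\chi(\tau)$. A *snapshot* is a labeling and a linear order of $\chi(\tau)$. The record $\mathcal R_\tau(\sigma)$ is the largest value of a partial solution that restricts to the snapshot $\sigma$, or $-\infty$ if there is none. At the root, the only record is the optimal score.

We use two facts. Every consistency or order condition concerns two elements adjacent in $\hat G$. Moreover, two linear orders that agree on their common elements have a common linear extension.

- **Leaf node.** The only record is $0$.
- **Node introducing $x$.** If $\sigma$ violates a condition inside the bag, the record is $-\infty$. Otherwise it is the child's record for $\sigma$ with $x$ removed. This is correct because all neighbors of $x$ in $Y_\tau$ lie in the bag, and the order of a partial solution at the child can be merged with that of $\sigma$.
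- **Node forgetting $x$.** Maximize over the child's snapshots that extend $\sigma$, adding $f_x(\lambda(x))$ to the child's record if $x$ is a vertex.
- **Join node.** Add the two children's records for $\sigma$. The two sides share only the bag, and no edge of $\hat G$ joins their remaining elements. So partial solutions with the same snapshot merge, and their values add. Conversely, a partial solution restricts to one on each side.

A node has at most $(|\mathcal I|+1)^c\,3^d\,(c+d)!$ snapshots, which gives the running time. ∎

*Proof of Theorem 4 and Corollary 5.* Run Theorem 3 with $d'=1,2,\dots$ in place of $d$. It succeeds for some $d'\le\mathrm{mw}_c(G)$, and we apply Lemma 6 to its output. The corollary is the case $c=1$, by Proposition 2. If $T$ is supplied, the proof of that proposition gives a $(1,k+1)$-decomposition directly, in time $O(|\mathcal I|^2)$. ∎

### 3.2 A Matching Lower Bound for the Local Feedback Edge Number

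The logarithm in the exponent comes from storing linear orders. It cannot be avoided.

**Theorem 7.** *Unless ETH fails, BNSL cannot be solved in time $2^{o(k\log k)}|\mathcal I|^{O(1)}$, even if a spanning tree $T$ with $\mathrm{lfen}(G,T)\le k$ is supplied.*

*Proof.* Directed Feedback Vertex Set asks whether a digraph $D_0=(U,A)$ can be made acyclic by deleting at most $s$ vertices. Under ETH it cannot be solved in time $2^{o(w\log w)}|U|^{O(1)}$, where $w$ is the treewidth of the skeleton [1, Theorem 2]. We may assume that $D_0$ has no loops and that $s\le|U|$.

In time $2^{O(w)}|U|^{O(1)}$, compute a rooted binary tree-decomposition with bags of size at most $w'=O(w)$ [5, 15]. By duplicating bags, assign to each arc its own node whose bag contains both ends.

We build a digraph $D_1$. For each node $x$ it has a *hub* $h_x$ and two *copies* $v_x^-,v_x^+$ of each $v\in\chi(x)$. Its arcs are:

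1. from $h_x$ to all copies at $x$ and to the hubs of the children of $x$;
2. $v_y^-\to v_x^-$ and $v_x^+\to v_y^+$, whenever $y$ is a child of $x$ and both bags contain $v$;
3. $u_x^+\to v_x^-$, if the arc $uv$ is assigned to $x$;
4. the *link* $v_x^-\to v_x^+$ of $v$, where $x$ is the topmost node containing $v$.

Links have weight $1$. The other arcs, say $q$ in number, have weight $K=|U|+1$. For a vertex $z$ and a set $P$ of its in-neighbors in $D_1$, let $f_z(P)$ be the total weight of the arcs from $P$ to $z$. All other scores are zero. In-degrees are at most $4$, so the instance has polynomial size. Set $\ell=Kq+|U|-s$. The solutions are the acyclic subgraphs of $D_1$ that omit at most $s$ links and no other arc.

Hubs lie on no directed cycle. The copies of $v$ induce an in-tree on the minus copies and an out-tree on the plus copies, with the link joining the two roots. Arcs of type 3 leave plus copies and enter minus copies. Hence deleting the links of a set $S\subseteq U$ makes $D_1$ acyclic if and only if $D_0-S$ is acyclic. The two instances are therefore equivalent.

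The superstructure is the skeleton of $D_1$, and the arcs of type 1 form a spanning tree $T$. Every other edge joins copies at equal or adjacent nodes. Its path in $T$ thus contains only its ends and their hubs. A copy is incident with at most four such edges, and a hub has at most $2w'$ copies. So $\mathrm{lfen}(G,T)\le8w'=O(w)$. ∎

## 4 Monotone Parameters and Thick Grids

We now turn to the converse of Theorem 4.

**Theorem 8.** *Let $p$ be a graph parameter that is monotone under minors or under immersions. If $p$ bounds $\mathrm{mw}_c$ for some $c$, then BNSL parameterized by $p$ of the superstructure is FPT. Otherwise it is W[1]-hard.*

The obstructions are built from two families of graphs, each with two *roots* $a,b$.

- The *book* $B_m$ consists of the edge $ab$ and $m$ common neighbors of $a$ and $b$.
- The *Farey graph* $F_0$ is the edge $ab$. To obtain $F_{m+1}$, take a copy of $F_m$ with roots $a,z$ and one with roots $z,b$, sharing only $z$, and add the edge $ab$. Thus $F_m$ is outerplanar and has $2^m+1$ vertices.

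For a graph $R$ with two roots, $H[R]$ is obtained by replacing every edge $uv$ of $H$ by a new copy of $R$ with roots $u,v$. Let $\boxplus_t$ be the $t\times t$ grid. The graphs $\boxplus_t[B_m]$ and $\boxplus_t[F_m]$, for $t\ge2$ and $m\ge1$, are the *thick grids*. A minor of $G$ is *rooted at* $(u,v)$ if the branch sets of its two roots contain $u$ and $v$, respectively.

We first show that excluding thick grids gives mixed separators. It is essential that the number $c$ of vertices in a separator depends on $t$ alone, and not on $m$.

### 4.1 Excluding Thick Grids as Minors

We start with a single thick edge.

**Lemma 9.** *For every $m\ge1$ there is an $M$ such that every graph with $M$ edge-disjoint $a$–$b$ paths has $B_m$ or $F_m$ as a minor rooted at $(a,b)$.*

*Proof.* Let $M_0=1$ and $M_{i+1}=1+m(1+mM_i)$. We show by induction on $i$ that $M_i$ paths force a rooted $B_m$ or a rooted $F_i$. For $i=0$, contract the path to an edge.

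Now suppose that there are $M_{i+1}$ paths but no $B_m$ rooted at $(a,b)$. Choose the paths with minimum total length, delete everything else, and direct them from $a$ to $b$. The resulting digraph is acyclic, since deleting a directed cycle would leave a flow of the same value on fewer edges. Fix a topological order. It begins with $a$ and ends with $b$. Write $[u,v]$ for its intervals. Every interval of the form $[a,v]$ or $[v,b]$ is connected.

*Claim. If $mq$ of the paths have their second vertex before $v$, then $q$ of these share a vertex strictly between $a$ and $v$.*

Let $I$ be the set of vertices strictly between $a$ and $v$. Each of the $mq$ paths has a subpath inside $I$ from a neighbor of $a$ to a neighbor of $[v,b]$. Suppose that $I$ contains $m+1$ vertex-disjoint undirected paths from neighbors of $a$ to neighbors of $[v,b]$. Contracting $[v,b]$ and each of these paths, and merging one path into $a$, gives a rooted $B_m$. So by Menger's theorem at most $m$ vertices of $I$ meet all such paths, which proves the claim.

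As the graph is simple, the paths have distinct second vertices. Let $x$ be the last of these. The claim gives a vertex $y$ with $a<y<x$ that lies on $1+mM_i$ paths. At most one of those has second vertex $y$. Applying the claim again gives a vertex $z$ with $a<z<y$ such that $M_i$ paths contain both $z$ and $y$.

Apply the induction hypothesis inside $[a,z]$ with roots $a,z$, and inside $[z,y]$ with roots $z,y$. A rooted $B_m$ in either interval would extend to one rooted at $(a,b)$: add all earlier vertices to the branch set of its first root, and all later vertices to that of its second root. So both intervals contain a rooted $F_i$. Unite the two branch sets containing $z$, and add $[y,b]$ to the branch set containing $y$. Since $x\in[y,b]$, the edge $ax$ completes an $F_{i+1}$ rooted at $(a,b)$. ∎

The next step uses a theorem of Geelen and Joeris [11, Theorem 1.1]:

> For all $\theta\ge2$ and $n\ge3$ there is a $k$ such that every graph has a tree-decomposition with bags of size at most $k$ and adhesion less than $\theta$, or a $K_{\theta,n}$ minor, or a $(\theta;n)$-wheel minor.

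We need only the following part of the definition of a $(\theta;n)$-wheel. For some tree $S$ and some $h\ge0$ with $2|V(S)|+h=\theta$, it contains the Cartesian product of $S$ with an $n$-vertex path. It also contains $h$ further vertices, each with a neighbor in each of the $n$ copies of $S$.

**Lemma 10.** *For every $t$ there is an $r$ such that for every $m$ there is a $k$ with the following property. Every graph without a $\boxplus_t[B_m]$ minor has a tree-decomposition with bags of size at most $k$ and adhesion at most $r$.*

*Proof.* Put $s=4t^2$, $r=\theta=2s^2+s$ and $n=2t^2(m+1)$. It suffices to find $\boxplus_t[B_m]$ as a minor in $K_{s,n}$ and in every $(\theta;n)$-wheel.

A wheel has $K_{s,n}$ or the $s\times n$ grid as a minor. If $h\ge s$, contract each copy of $S$ to obtain $K_{s,n}$. Otherwise $|V(S)|>s^2$, so $S$ has an $s$-vertex path or at least $s$ leaves. A path gives the grid. With $s$ leaves, contract the $n$ copies of each leaf to one vertex, and the non-leaf part of each copy of $S$ to one vertex. This gives $K_{s,n}$.

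To find $\boxplus_t[B_m]$, it is enough to give branch sets for the vertices of $\boxplus_t$ and $m+1$ private common neighbors for each adjacent pair. One common neighbor is then contracted to form the edge between the roots. In $K_{s,n}$ this is immediate.

In the $s\times n$ grid, split the columns into consecutive blocks of $m+1$. Represent the vertex $(i,j)$ of $\boxplus_t$ by the part of row $2(i+j)$ that lies in blocks $t+i-j$ and $t+i-j+1$. These paths are disjoint. Adjacent vertices get paths that lie two rows apart and share a block. That block of the intermediate row provides their private common neighbors. ∎

**Lemma 11.** *For every $t$ there is a $c$ such that for every $m$ there is a $d$ with the following property. Every graph with neither $\boxplus_t[B_m]$ nor $\boxplus_t[F_m]$ as a minor is $(c,d)$-separable.*

*Proof.* Let $H=\boxplus_t[\boxplus_t]$, where the *inner* grids are rooted at two opposite corners. Let $H'$ be $H$ with every edge subdivided twice. Since $H'$ is planar, there is a $g$ such that treewidth at least $g$ forces an $H'$ minor. Take $r$ from Lemma 10 and set $c=rg$. This depends only on $t$. Given $m$, take $k$ from Lemma 10 and $M$ from Lemma 9, and set $d=k^2+2^kM$.

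Let $G$ exclude both minors, and fix a weighting of its elements. Apply Observation 1(2) to the decomposition from Lemma 10. We get a set $X$ of at most $k$ vertices such that, with $C=E(G[X])$, all components of $\hat G-X-C$ are light. Every component of $G-X$ has at most $r$ neighbors, since they lie in the intersection of $X$ with an adjacent bag.

*Step 1: removing thin connections.* We enlarge $C$. For $A\subseteq X$, let $U_A$ be the union of the components of $G-C-X$ whose neighborhood in $G-C$ is exactly $A$. Call $A$ *active* if $U_A\ne\emptyset$. Call it *robust* if, for all distinct $a,b\in A$, the graph $(G-C)[U_A\cup\{a,b\}]$ has $M$ edge-disjoint $a$–$b$ paths.

Go through the subsets $A$ of $X$ in order of non-increasing size. If $A$ is active but not robust, take a violating pair $a,b$. Add to $C$ fewer than $M$ edges that separate $a$ from $b$ in the graph above. These edges all have an end in $U_A$, and every resulting component inside $U_A$ has a proper subset of $A$ as its neighborhood. So $A$ becomes inactive, and no set handled earlier is affected.

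At the end $|C|\le d$, and every active set is robust and has size at most $r$. The components of $\hat G-X-C$, which we call *pieces*, are still light. Each piece is a component of $G-C-X$ together with its incident edges outside $C$. It thus belongs to one active set. Let $J$ be the bipartite graph between $X$ and the active sets, in which $x$ is adjacent to $A$ if $x\in A$.

*Step 2: $J$ has treewidth less than $g$.* Suppose not. Then $J$ has an $H'$ minor. This gives branch sets for the vertices of $H$ and, for each edge $e$ of $H$, a path with at least two inner nodes joining the two branch sets. The interiors of these paths are disjoint from each other and from the branch sets.

As $J$ is bipartite, some inner node of the path for $e$ is an active set $A_e$. Absorb the other inner nodes into the two branch sets. Now $A_e$ has neighbors $a_e,b_e\in X$ in the branch sets of the two ends of $e$.

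Replace each active set $A$ inside a branch set by one component of $G-C-X$ in $U_A$. This gives disjoint connected sets in $G$. The sets $U_{A_e}$ are disjoint from them and from each other. By robustness and Lemma 9, each graph $G[U_{A_e}\cup\{a_e,b_e\}]$ contains $B_m$ or $F_m$ as a minor rooted at $(a_e,b_e)$. Hence $G$ has a minor obtained from $H$ by replacing each edge by $B_m$ or by $F_m$.

If some inner grid receives only Farey graphs, we have a $\boxplus_t[F_m]$ minor. Otherwise, choose in each inner grid an edge that receives a book. The inner grid is 2-connected, so two disjoint paths link its roots to the ends of this edge. Contracting these paths yields a $\boxplus_t[B_m]$ minor. Both outcomes are excluded.

*Step 3: the separator.* In $J$, let each $x\in X$ keep its weight, and give each active set the total weight of its pieces. By Observation 1(1), there is a set $Z$ of at most $g$ nodes such that all components of $J-Z$ are light. Let $S$ consist of $Z\cap X$ and all members of the active sets in $Z$. Then $|S|\le rg=c$.

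Consider a component of $\hat G-S-C$. If it meets a piece of an active set in $Z$, it equals that piece, because all neighbors of the piece were deleted. Otherwise all its elements are represented in a single component of $J-Z$. In both cases it is light, so $S\cup C$ is the required $(c,d)$-set. ∎

### 4.2 Excluding Thick Grids as Immersions

For immersions only books are needed, but a bound on the treewidth must be assumed.

**Lemma 12.** *For all $t,m,k$ there is a $d$ such that every graph of treewidth less than $k$ without $\boxplus_t[B_m]$ as an immersion is $(t^2,d)$-separable.*

*Proof.* Put $s=t^2$, $q=4(m+1)s+s$, $M=sq$ and $d=k^2M$. Fix a weighting, and take a bag $X$ of size at most $k$ from Observation 1(2). Call two vertices of $X$ *equivalent* if they cannot be separated by deleting fewer than $M$ edges. This is an equivalence relation.

Suppose that a class contains distinct vertices $x_0,\dots,x_s$. Add a source joined to each of $x_1,\dots,x_s$ by $q$ parallel edges. An edge cut between the source and $x_0$ either contains all $M$ new edges or separates some $x_i$ from $x_0$. By Menger's theorem, $G$ therefore has $q$ paths from each $x_i$, $i\ge1$, to $x_0$, all pairwise edge-disjoint.

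The paths starting at one $x_i$ have distinct second vertices. So we can greedily keep $4(m+1)$ paths for each $i$, such that all their second vertices are distinct and avoid $x_1,\dots,x_s$.

Identify $x_1,\dots,x_s$ with the vertices of $\boxplus_t$. For each grid edge $x_ix_j$, concatenate unused kept paths into $m+1$ trails from $x_i$ through $x_0$ to $x_j$. One trail represents the edge between the roots of the book. Split each of the others at its second vertex, which represents a common neighbor of the roots. Shortening all trails to paths gives an immersion of $\boxplus_t[B_m]$, a contradiction.

So every class has at most $s$ vertices. Let $C$ consist of $E(G[X])$ and a cut of fewer than $M$ edges for each inequivalent pair. Then $|C|\le d$, and each component of $\hat G-C$ meets at most one class. At most one component is not light. Let $S$ be its intersection with $X$, or $\emptyset$ if there is no such component. Deleting $S$ splits it into components of $\hat G-X-C$, which are light. Thus $S\cup C$ is as required. ∎

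### 4.3 Lower Bounds for BNSL

It remains to show that the obstructions are hard. For books this is close in spirit to the reduction for tree-cut width in [7]. The construction below also handles Farey graphs. Their exponential size does no harm, since a logarithmic value of $m$ suffices.

Let $R\in\{B,F\}$. We give the vertices of $R_m$ *levels*, with the roots at level $0$. In $B_m$, the $j$-th common neighbor has level $j$. In $F_{m+1}$, the vertex $z$ has level $1$, and the non-root vertices of the two copies of $F_m$ have their levels raised by one. The following property is immediate for books and follows by induction for Farey graphs.

> **(L)** The edges of $R_m$ are partitioned into $a$–$b$ paths $Q_0=ab,Q_1,\dots,Q_m$. For $j\ge1$, the path $Q_j$ contains all vertices of level $j$, and it alternates between vertices of lower level and vertices of level $j$.

In particular, a vertex of level $j\ge1$ has exactly two neighbors of level at most $j$, namely its neighbors on $Q_j$.

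We reduce from the following W[1]-hard problem [5, Theorem 14.28].

> **Grid Tiling**
>
> *Input:* Integers $t,n$ and a list $S_v\subseteq\{1,\dots,n\}^2$ for each vertex $v$ of $\boxplus_t$.
>
> *Parameter:* $t$.
>
> *Question:* Can one choose a pair from each list so that vertical neighbors agree in the first entry and horizontal neighbors agree in the second?

**Lemma 13.** *Let $R\in\{B,F\}$. There is a polynomial-time reduction from Grid Tiling to BNSL in which the superstructure is a subgraph of $\boxplus_t[R_m]$ for some $m$.*

*Proof.* Assume $t,n\ge2$. Let $m=\lceil\log_2n\rceil$, and encode the numbers $1,\dots,n$ as distinct strings in $\{0,1\}^m$. Let $V$ be the vertex set of $\boxplus_t[R_m]$.

A string $x$ defines an arc set $A(x)$ in a copy of $R_m$. For each $j\ge1$, direct all edges of $Q_j$ towards their ends of level $j$ if $x_j=1$, and away from these ends if $x_j=0$.

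A *view* of a vertex assigns a string to each copy containing it. A vertex of positive level may assign any string to its copy. A grid vertex $v$ chooses a pair from $S_v$. It assigns the first entry to its vertical copies and the second to its horizontal copies. A view of $v$ determines a parent set, namely the in-neighbors of $v$ in the arc sets of the assigned strings. Call these parent sets *allowed*.

Set $f_v(P)=|P|+1$ if $P$ is allowed, and $f_v(P)=0$ otherwise. Let $E'$ be the set of edges on the paths $Q_1,\dots,Q_m$ of all copies, and set $\ell=|V|+|E'|$. There are $O(t^2n)$ vertices with $O(n^2)$ views each, so the construction takes polynomial time.

A solution to Grid Tiling gives one string $x$ per copy. The union of the sets $A(x)$ has score $\ell$. Suppose that it has a directed cycle, and take a vertex of maximum level $j$ on it. Then $j\ge1$, and both cycle edges at this vertex lie on $Q_j$. They both enter it or both leave it, a contradiction.

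Conversely, let $D$ be acyclic with score at least $\ell$. Its score is at most $|V|$ plus its number of arcs. Hence every parent set is allowed, and every edge of $E'$ carries exactly one arc. For each vertex, fix a view that produces its parent set.

Consider an edge $uw$ of $Q_j$ in some copy, where $w$ has level $j$. The arc $u\to w$ is present exactly if bit $j$ is $1$ in the view of $w$. The arc $w\to u$ is present exactly if bit $j$ is $0$ in the view of $u$. Exactly one arc is present, so the two bits agree. Following each $Q_j$ shows that the two roots assign the same string to the copy. The views of the grid vertices thus solve the Grid Tiling instance. ∎

**Lemma 14.** *BNSL is NP-hard on planar superstructures of maximum degree at most $3$.*

*Proof.* It is NP-hard to decide whether a planar graph $H$ of maximum degree at most $3$ has an independent set of size $s$ [10]. Use the elements of $H$ as variables, and let $K=|V(H)|+1$. A vertex scores $1$ for the parent set consisting of all its incident edges. An edge $uv$ scores $K$ for each of the parent sets $\{u\}$ and $\{v\}$. Set $\ell=K|E(H)|+s$. The superstructure is $\hat H$.

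In a solution every edge takes one of its ends as a parent, and that end cannot score. So the scoring vertices form an independent set of size at least $s$. Conversely, given such a set $I$, let its vertices score and let each edge take an end outside $I$. All arcs lead from $V(H)\setminus I$ to $E(H)$ or from $E(H)$ to $I$, so the digraph is acyclic. ∎

*Proof of Theorem 8.* The first assertion follows from Theorem 4. Suppose that $p$ bounds no $\mathrm{mw}_c$, and let $\mathcal C_k=\{G:p(G)\le k\}$. For every $c$, some $\mathcal C_k$ has unbounded $\mathrm{mw}_{11c}$. Theorem 3 therefore gives:

> $(*)$ For every $c$ there is a $k$ such that, for every $d$, some graph in $\mathcal C_k$ is not $(c,d)$-separable.

Let $p$ be monotone under minors. Fix $t$, take $c$ from Lemma 11, and take $k$ from $(*)$. For every $m$, the class $\mathcal C_k$ then contains $\boxplus_t[B_m]$ or $\boxplus_t[F_m]$. Note that $\boxplus_t[R_m]$ is a subgraph of $\boxplus_{t'}[R_{m'}]$ whenever $t\le t'$ and $m\le m'$. So for each $t$, one of the two types occurs for all $m$. One type does so for infinitely many $t$. Hence there are a fixed $R\in\{B,F\}$ and a function $\kappa$ such that
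$$p(\boxplus_t[R_m])\le\kappa(t)\quad\text{for all }t\text{ and }m.\tag{1}$$
As $p$ is monotone under subgraphs, Lemma 13 is a parameterized reduction.

Now let $p$ be monotone under immersions. If every $\mathcal C_k$ has bounded treewidth, then $(*)$ with $c=t^2$ and Lemma 12 give (1) with $R=B$. We conclude as before.

Otherwise some $\mathcal C_k$ has unbounded treewidth. By the Grid Theorem, every planar graph is a minor of one of its members. A minor of maximum degree at most $3$ is a topological minor, and hence an immersion. So $\mathcal C_k$ contains all planar graphs of maximum degree at most $3$. By Lemma 14, BNSL is NP-hard already for $p\le k$, and in particular it is W[1]-hard. ∎

**Remark.** The Farey case cannot be dropped from (1). Let $p(G)$ be the largest $s$ such that $G$ has a $K_{2,s}$ minor, or $0$ if there is none. Then $p(B_m)\ge m$, whereas $p(\boxplus_t[F_m])\le5t^2$.

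To see the latter, take a model of $K_{2,5t^2+1}$. At most $t^2$ branch sets contain a grid vertex, so three branch sets of the large side lie among the non-root vertices of one copy of $F_m$. The two branch sets of the small side meet this copy in connected sets, because its roots are adjacent. This gives a $K_{2,3}$ minor in an outerplanar graph, which is impossible. By Lemma 13, BNSL is W[1]-hard for this parameter.

## 5 Implications for Polytree Learning

**Theorem 15.** *Theorem 4, Corollary 5 and Theorem 8 also hold for PL.*

*Proof.* Their proofs depend on the problem only through Lemmas 6, 13 and 14. We adapt these in turn.

**Lemma 6: Dynamic Programming.** A partial solution at $\tau$ is now a consistent labeling $\lambda$ of $Y_\tau$ such that the arcs of $D_\lambda$ with an end outside $\chi(\tau)$ form an undirected forest on $Y_\tau$. In place of an order, its snapshot stores the partition of the bag induced by the components of this forest.

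- An introduced element is checked for consistency and forms a new block.
- When $x$ is forgotten, we add the arcs between $x$ and the rest of the bag. The result is a forest exactly if $x$ and the other ends of these arcs lie in pairwise distinct blocks. We then merge these blocks and remove $x$.
- At a join node we try all pairs of snapshots with the same labeling. The two forests are edge-disjoint and share only the bag. Form the bipartite multigraph on the blocks of the two partitions in which each bag element joins the two blocks containing it. The union is a forest exactly if this multigraph is, and its components give the new partition.

Values are handled as before. A bag has at most $(c+d)^{c+d}$ partitions, so the time bound is unchanged.

**Lemma 13: Thick Grids.** Fix an oriented spanning tree of $\boxplus_t$, and place its arcs on the corresponding edges $Q_0$. Redefine $A(x)$ as follows. Each vertex of level $j\ge1$ sends one arc, to its predecessor on $Q_j$ if $x_j=1$ and to its successor if $x_j=0$. Allowed parent sets arise from views as before, with the parents from the fixed tree added.

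Give the edges of $Q_j$ weight $m+1-j$. An allowed set $P$ of $v$ scores one plus the total weight of the edges between $P$ and $v$. Let $V_j$ be the set of vertices of level at most $j$, and set
$$\ell=|V|+\sum_{j=0}^m(|V_j|-1).$$

An arc on $Q_j$ belongs to exactly $m+1-j$ of the digraphs $D[V_0],\dots,D[V_m]$. If $D$ is a polytree, then $D[V_j]$ has at most $|V_j|-1$ arcs. So a polytree reaches score $\ell$ exactly if all parent sets are allowed and the skeleton of every $D[V_j]$ is a tree. When all parent sets are allowed, $D[V_0]$ is the fixed tree. The tree condition then says that every vertex $w$ of level $j\ge1$ has exactly one arc on $Q_j$.

Fix views producing the parent sets, and let $u,u'$ be the predecessor and successor of $w$. The arc $w\to u$ is present exactly if bit $j$ is $1$ for $u$. The arc $w\to u'$ is present exactly if bit $j$ is $0$ for $u'$. So exactly one is present if and only if $u$ and $u'$ agree on bit $j$. Hence in a solution the roots of each copy agree on its string. Conversely, a solution to Grid Tiling gives a polytree of score $\ell$.

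**Lemma 14: Planar Subcubic Graphs.** Keep the vertices of $H$ as variables. For each edge $e=uv$, add variables $x_{e,u},x_{e,v},y_e,y'_e$. A vertex $v$ scores $1$ for the parent set $\{x_{e,v}:e\ni v\}$. A variable $x_{e,v}$ scores $K=|V(H)|+1$ for each of $\{v\}$ and $\{y_e,y'_e\}$. Set $\ell=2K|E(H)|+s$. The superstructure is planar and has maximum degree at most $3$.

In a solution every $x_{e,v}$ scores. If both ends of $e$ scored, then $x_{e,u}$ and $x_{e,v}$ would both take $\{y_e,y'_e\}$, which creates a 4-cycle in the skeleton. So the scoring vertices of $H$ form an independent set of size at least $s$. Conversely, given such a set $I$, let its vertices score. Let $x_{e,v}$ take $\{y_e,y'_e\}$ if $v\in I$, and $\{v\}$ otherwise. The skeleton consists of disjoint stars centered at the vertices of $H$, with each $y_e$ and $y'_e$ pendant or isolated. It is therefore a forest. ∎

## 6 Concluding Remarks

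Unless FPT = W[1], a minor- or immersion-monotone parameter of the superstructure makes BNSL fixed-parameter tractable exactly when it bounds some mixed width. The same holds for PL, so the two problems have the same tractable parameterizations of this kind. For BNSL and the local feedback edge number, the optimal parameter dependence under ETH is $2^{\Theta(k\log k)}$.

Our hardness result does not cover parameters that are monotone only under subgraphs or topological minors. A classification of these may have to weigh the size of an obstruction against its thickness, as the Farey graphs suggest. We have also not optimized the factor $11$ in the exponent of Theorem 4, and we do not claim Theorem 7 for PL. Finally, Lemmas 9–12 are purely graph-theoretic. They may yield similar dichotomies for other problems that are tractable for slim tree-cut width but hard for tree-cut width.
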